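# Finite-size correction to the multiparameter Heisenberg limit

Claude

*Autonomous unpublished manuscript*

## Abstract

If a protocol must work on a region of fixed size and all $N$ resources go into a single run, the Heisenberg limit for one parameter acquires a factor $\pi$. Prior knowledge of the region weakens this limit at finite $N$. I determine this effect exactly, to its leading order $\log N/N^3$. The result holds for any number of parameters, arbitrary bounded generators (commuting or not) and any convex region. The coefficient is the Hilbert metric of the region, integrated against the squared boundary slope of the ground state of a potential well.

The lower bound holds for all adaptive schemes. When the evolution time may be divided freely, it is saturated by two parallel rounds separated by one binary measurement. For one parameter, the constant $8$ in the known correction is replaced by the optimal value $24/\pi$. For commuting generators, I also prove that parallel schemes have no logarithmic correction, so adaptivity is strictly useful.

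## 1. Introduction

### 1.1 Heisenberg limit on a bounded region

Quantum Fisher information describes an experiment that is repeated many times. Suppose instead that all $N$ uses of a gate $e^{i\theta\Lambda}$ go into one run, and that the estimator must work on an interval of length $\delta$. The mean square error (MSE) then cannot be asymptotically smaller than $\pi^2/(N\lambda)^2$, where $\lambda$ is the spectral width of $\Lambda$.

This was shown for parallel phase estimation in [Hayashi 2011], and for general generators and adaptive schemes in [Górecki et al. 2020]. The minimax form stated in [Górecki 2023, Theorem 2] is¹

$$
\widehat{\Delta^2\tilde\theta}\ \ge\ \frac{\pi^2}{N^2\lambda^2}\left(1-\frac{8\log x}{x}\right),\qquad x=N\lambda\delta. \tag{1}
$$

For several parameters, the leading term is known in particular models, where it reduces to the energy of a particle in an infinite well. Examples are $SU(2)$ [Chiribella et al. 2004; Hayashi 2016], $SU(3)$ [Yoshida et al. 2025] and the multi-arm interferometer [Górecki and Demkowicz-Dobrzański 2022]. For general generators, [Górecki 2023, Ch. 6] gives a bound that need not be tight, and leaves the rate of convergence aside. The recent limit of [Abbasgholinejad et al. 2026] covers general Hamiltonians, but is of Cramér–Rao type.

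¹ I quote the constant as stated. In the convention $e^{i\mu\theta}$, the window used in that proof has spectral width $2\pi L$ rather than $L$, so the argument as written appears to give a larger constant. Nothing below relies on Eq. (1).

### 1.2 Problems addressed

I answer three questions:

- What is the optimal coefficient of the correction in Eq. (1)?
- What replaces it for several parameters, and how does the shape of the region enter?
- Can an adaptive scheme exploit the region better than a parallel one?

In covariant problems adaptivity gives no advantage [Chiribella et al. 2008], whereas for specially designed finite sets of phases it does [Linden and de Wolf 2025]. Here an advantage appears for every convex region.

### 1.3 Outline

Section 2 states the results. Section 3 proves the lower bound and Section 4 its saturability. Section 5 treats parallel schemes, and Section 6 works out examples. Two technical lemmas are proved in the appendices.

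## 2. Formulation of the problem and the results

Let $\Lambda=(\Lambda_1,\dots,\Lambda_p)$ be bounded Hermitian operators such that $\mathbb 1,\Lambda_1,\dots,\Lambda_p$ are linearly independent. The parameter lies in a compact convex set $\Theta\subset\mathbb R^p$ with nonempty interior.

An *adaptive scheme with budget $N$* applies finitely many gates $e^{it_j\theta\cdot\Lambda}$, with $t_j>0$ and $\sum_jt_j\le N$. Arbitrary ancillas, controls and measurements are allowed. This is the setting of frequency estimation, and it includes $N$ whole gates as the case $t_j=1$. A scheme is *parallel* if the gates act on different probes of one entangled input state. The minimax cost is

$$
R_N=\inf_{\text{schemes}}\ \sup_{\theta\in\Theta}\ \mathbb E_\theta|\tilde\theta-\theta|^2, \tag{2}
$$

and $R_N^{\rm par}$ is the same infimum over parallel schemes. Any positive definite cost matrix reduces to this case by a linear reparametrization. Projecting an estimate onto $\Theta$ cannot increase the error, so I assume $\tilde\theta\in\Theta$.

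The generators enter only through the convex body

$$
K=\overline{\{(\mathrm{Tr}\rho\Lambda_1,\dots,\mathrm{Tr}\rho\Lambda_p):\rho\text{ a state}\}}.
$$

Adding constants to the generators changes only a global phase, so I take $0\in\operatorname{int}K$. Let $E=E(K)$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ in $K$. Let $\phi\ge0$ be the normalized ground state, extended by zero. The outer unit normal $\nu(y)$ is unique at almost every $y\in\partial K$, and I call such points regular.

Convexity gives $\phi\le C\operatorname{dist}(\cdot,\partial K)$ and $\phi\in H^2(K)$ [Grisvard 1985, Theorem 3.2.1.2]. Green's formula therefore reads

$$
\int_K(\nabla\phi\cdot\nabla G-E\phi G)=-\int_{\partial K}|\nabla\phi|\,G\,dS,\qquad G\in H^1(K). \tag{3}
$$

For $\theta\in\operatorname{int}\Theta$, let $r_\pm$ be the distances from $\theta$ to $\partial\Theta$ in the directions $\pm\nu$. Define

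$$
F(\theta,\nu)=\frac12\left(\frac1{r_+}+\frac1{r_-}\right),\qquad
J=\inf_{\theta\in\operatorname{int}\Theta}\int_{\partial K}F(\theta,\nu(y))\,|\nabla\phi(y)|^2\,dS(y). \tag{4}
$$

The function $F$ is the infinitesimal form of the Hilbert metric of $\Theta$. It is positive and bounded away from zero, so $J>0$.

**Theorem 1.** As $N\to\infty$,

$$
R_N=\frac{E}{N^2}-\left(\frac{3J}{\pi}+o(1)\right)\frac{\log N}{N^3}. \tag{5}
$$

The $o(1)$ is bounded in terms of $K$, $\Theta$ and $N$ alone. In particular, the right-hand side is a lower bound for every adaptive scheme with $N$ whole gates.

**Theorem 2.** If the generators commute, there is $C=C(K,\Theta)$ such that, for large $N$,

$$
\frac{E}{N^2}-\frac{C}{N^3}\ \le\ R_N^{\rm par}\ \le\ \frac{E}{N^2}. \tag{6}
$$

The first term of Eq. (5) has the infinite-well form familiar from the examples cited above. The subject of this paper is the second term.

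Below, $C$ and $c$ are positive constants independent of $N$ and of the scheme, and $\|\cdot\|$ denotes the $L^2$ norm of a function. I write $u(\theta)=\int\hat u(\xi)e^{i\xi\cdot\theta}d\xi$ and call the support of $\hat u$ the *spectrum* of $u$. I also fix a Schwartz function $g\neq0$ with $\hat g\ge0$ supported in the unit ball. Then $|g|$ attains its maximum only at $0$.

## 3. Lower bound

As in [Górecki et al. 2020], I bound the posterior error of each outcome under an auxiliary prior. That work uses a prior of small bandwidth. The prior used here has a larger bandwidth, but a phase factor, which leaves the posterior unchanged, moves most of its spectrum to one side of a chosen hyperplane.

For a real Schwartz function $\chi$ and a unit vector $\nu$, put

$$
Y_\nu(\theta)=\int_{\xi\cdot\nu<0}\hat\chi(\xi)e^{i\xi\cdot\theta}d\xi,\qquad\text{so that}\quad \operatorname{Re}Y_\nu=\chi/2. \tag{7}
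$$

All derivatives of $Y_\nu$ are bounded uniformly in $\nu$. Using $\int_0^\infty(2-2\cos\omega s)s^{-2}ds=\pi|\omega|$, one finds

$$
\ell_\chi(\theta,\nu):=-\nu\cdot\nabla\operatorname{Im}Y_\nu(\theta)
=\frac1{2\pi}\int_0^\infty\frac{2\chi(\theta)-\chi(\theta+s\nu)-\chi(\theta-s\nu)}{s^2}\,ds. \tag{8}
$$

In particular $|\ell_\chi|\le C\|\chi\|_{C^2}$. If $\chi$ is replaced by the indicator of $\Theta$, the last integral gives $F(\theta,\nu)/\pi$.

The next lemma, proved in Appendix A, combines information from different directions $\nu$. A function $U(\vartheta)$ acts on $f(y)$ by multiplying $\check f(\vartheta)=\int f(y)e^{iy\cdot\vartheta}dy$.

**Lemma 1.** Let $\ell>0$ be continuous on the unit sphere, let $L>0$, and let $\epsilon=\epsilon_N\to0^+$. Let $f=f_N$ be Schwartz functions with $\|f\|=1$. Suppose that for each unit vector $\nu$ there are multipliers $U_\nu,V_\nu$, depending on $N$, such that

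1. $|U_\nu|=1$, $\ |\nabla U_\nu|\le C\epsilon$, $\ |U_\nu(\vartheta)-1|\le o(\epsilon)|\vartheta|$, and $\sup|V_\nu-U_\nu|=o(\epsilon)$;
2. $V_\nu f$ is supported in $K+\epsilon\{\xi:|\xi|\le L,\ \xi\cdot\nu\le\ell(\nu)\}$.

Then

$$
\|\nabla f\|^2\ge E-\epsilon\int_{\partial K}\ell(\nu)|\nabla\phi|^2dS-o(\epsilon).
$$

*Proof of the lower bound in Theorem 1.* Put $\kappa=3\log N$ and $\epsilon=\kappa/N$. The argument has four steps.

**Step 1: the amplitudes.** Purify the scheme and defer its measurements, obtaining an output state $|\psi_\theta\rangle$. Rounding the estimate to a finite subset of $\Theta$ changes the cost arbitrarily little. After expanding the POVM elements in a basis, we may therefore assume that each outcome has an estimate $a\in\Theta$ and a probability $|A(\theta)|^2$, where $A$ is a linear functional of $|\psi_\theta\rangle$.

For Hermitian $B,B'$, the Trotter formula gives $\|e^{iB-B'}\|\le\|e^{-B'}\|$. Hence $A$ is entire and

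$$
|A(\theta+i\theta')|\le\exp\Big(N\max_{k\in K}(-k\cdot\theta')\Big).
$$

By the Paley–Wiener–Schwartz theorem [Hörmander 1983, Theorem 7.3.1], the spectrum of $A$ lies in $NK$. No commutativity is needed here.

**Step 2: the prior.** Fix $\theta_*\in\operatorname{int}\Theta$ and $\sigma>0$. There exist $r>0$ and a real Schwartz function $\chi$ with compact spectrum such that

$$
\begin{gathered}
\sup_{\theta\notin\Theta}\chi<\chi(\theta_*)-1,\qquad \sup_{|\theta-\theta_*|\ge r}\chi<\chi(\theta_*),\\
\ell_\chi(a,\nu)<F(\theta_*,\nu)/\pi+\sigma\quad\text{for }|a-\theta_*|\le2r\text{ and all }\nu.
\end{gathered}\tag{9}
$$

To construct $\chi$, take a smooth function with values in $[0,1]$, supported in $\operatorname{int}\Theta$ and equal to $1$ on a slightly shrunken copy of $\Theta$. Multiply it by $(1+\sigma')(1-\sigma'|\theta-\theta_*|^2)$ with $\sigma'$ small. By Eq. (8) and continuity, Eq. (9) holds for small $r$. These conditions are open in the $C^2$ norm, so they survive a smooth cutoff of the Fourier transform at a large radius.

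The prior on $\mathbb R^p$ is

$$
W(\theta)\propto e^{\kappa\chi(\theta)}|g(\theta-\theta_*)|^2.
$$

Its normalization is at least $c_\eta e^{\kappa(\chi(\theta_*)-\eta)}$ for each $\eta>0$. Equation (9) then gives

$$
\int_{\theta\notin\Theta}(1+|\theta|^2)W=O(N^{-3}),\qquad \int_{|\theta-\theta_*|\ge r}W\to0. \tag{10}
$$

**Step 3: a single outcome.** Take an outcome with amplitude $A\not\equiv0$ and estimate $a$. Write $\theta=a+\vartheta/N$, and define a normalized $f$ by

$$
\check f(\vartheta)\propto e^{\kappa\chi(\theta)/2}g(\theta-\theta_*)A(\theta).
$$

By Plancherel's theorem, the posterior MSE of this outcome equals $\|\nabla f\|^2/N^2$.

Let $v=-\nabla\operatorname{Im}Y_\nu(a)$, so that $v\cdot\nu=\ell_\chi(a,\nu)$. Set

$$
U_\nu=e^{i\kappa[\operatorname{Im}Y_\nu(\theta)-\operatorname{Im}Y_\nu(a)+v\cdot(\theta-a)]},\qquad
V_\nu=U_\nu\,e^{-\kappa Y_\nu}\sum_{j\le n}\frac{(\kappa Y_\nu)^j}{j!}.
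$$

Choose $n=\lceil C\kappa\rceil$ with $C$ large enough that $|V_\nu-U_\nu|\le N^{-2}$.

The bracket in $U_\nu$ has bounded gradient and is $O(|\theta-a|^2)$. Hence $|\nabla_\vartheta U_\nu|\le C\epsilon$ and

$$
|U_\nu-1|\le\min(2,C\kappa|\theta-a|^2)\le C\sqrt\kappa\,|\vartheta|/N=o(\epsilon)|\vartheta|.
$$

This is condition 1 of Lemma 1.

Up to a constant factor, $V_\nu e^{\kappa\chi/2}$ equals $e^{i\kappa v\cdot\theta}$ times a polynomial of degree $n$ in $Y_\nu$. Its spectrum therefore lies in

$$
\{\xi:|\xi|\le C\kappa,\ \xi\cdot\nu\le\kappa\ell_\chi(a,\nu)\}.
$$

Multiplication by $gA$ adds the unit ball and $NK$ to this set. So, for $|a-\theta_*|\le2r$ and large $N$, condition 2 holds with $\ell(\nu)=F(\theta_*,\nu)/\pi+2\sigma$. Lemma 1 gives

$$
\|\nabla f\|^2\ge E-\epsilon\int_{\partial K}\Big(\frac{F(\theta_*,\nu)}\pi+2\sigma\Big)|\nabla\phi|^2dS-o(\epsilon). \tag{11}
$$

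For the other $a\in\Theta$, the lemma with a large constant $\ell$ gives $\|\nabla f\|^2\ge E-C\epsilon$. Both estimates are uniform in $a$ and in the function $A$, since the lemma applies to any sequence of them.

**Step 4: averaging.** Let $R$ be the worst-case cost of the scheme on $\Theta$. We may assume $R\le E/N^2$. By Eq. (10), the Bayesian cost under $W$ is at most $R+O(N^{-3})$.

Chebyshev's inequality and Eq. (10) show that the outcomes with $|a-\theta_*|>2r$ have total probability $o(1)$. Averaging over outcomes, we find that $N^2R+O(1/N)$ is at least the right-hand side of Eq. (11). Since $1/N=o(\epsilon)$, and $\sigma$ and $\theta_*$ were arbitrary, the lower bound follows. □

## 4. Asymptotic saturability

### 4.1 The basic protocol

Let $z$ label a basis of an ancillary register, and let $\xi(z)\in tK$. The operation $|z\rangle\mapsto e^{i\theta\cdot\xi(z)}|z\rangle$ can be approximated arbitrarily well, on any given input, by a parallel round with budget $t$.

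To see this, round $\xi(z)$ to finitely many values of the form $t\operatorname{Tr}\rho\Lambda$. Controlled on the value, prepare $n$ purifications of $\rho$, apply $e^{it\theta\cdot\Lambda/n}$ to each, and undo the preparation. We have

$$
(\operatorname{Tr}\rho\, e^{it\theta\cdot\Lambda/n})^n\to e^{it\theta\cdot\operatorname{Tr}\rho\Lambda}
$$

uniformly on $\Theta$, so the state converges in norm. The cost function is bounded, and I may therefore treat the operation as exact in Eq. (2).

On a state $f(k)e^{ik\cdot\theta}\in L^2(\mathbb R^p)$, measuring $-i\nabla_k$ estimates $\theta$ with MSE $\|\nabla f\|^2$. The choice

$$
\Phi(k)=N^{-p/2}\phi(k/N)
$$

gives the cost $E/N^2$. I call this the *basic protocol*. It proves the upper bound in Theorem 2.

### 4.2 A heralded first round

To do better, I let the envelope $f$ depend on $\theta$. The tool is a postselected superposition of evolutions [Aharonov et al. 1990; Childs and Wiebe 2012].

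**Lemma 2.** Let $f_\theta(k)=\int e^{i\xi\cdot\theta}\mu_k(d\xi)$, where each complex measure $\mu_k$ consists of an atom at $0$ and a density. Let $\|\mu_k\|_1$ be its total variation, and put $Z=\int\|\mu_k\|_1^2\,dk\in(0,\infty)$. Suppose that $0<\tau<N$ and that, whenever $\mu_k\ne0$,

$$
k+\operatorname{supp}\mu_k\subset y_k+\tau K\quad\text{with }y_k\in(N-\tau)K. \tag{12}
$$

All dependence on $k$ is assumed measurable. Then

$$
R_N\le\sup_{\theta\in\Theta}\left[\frac{\|\nabla f_\theta\|^2}{Z}+\Big(1-\frac{\|f_\theta\|^2}{Z}\Big)\frac{E}{(N-\tau)^2}\right]. \tag{13}
$$

*Proof.* Prepare $Z^{-1/2}\int dk\,\|\mu_k\|_1|k\rangle|\beta_k\rangle$, where $|\beta_k\rangle$ is the square root of the probability distribution $|\mu_k|/\|\mu_k\|_1$ of $\xi$. Imprint the known phase of $\mu_k$. Then apply $e^{i\theta\cdot(k+\xi-y_k)}$, which takes budget $\tau$.

Without measuring $k$, test whether the second register is in the state $|\beta_k\rangle$. If it is, uncompute that register and spend the remaining budget on $e^{i\theta\cdot y_k}$. The unnormalized state is now $Z^{-1/2}f_\theta(k)e^{ik\cdot\theta}$. Measuring $-i\nabla_k$ contributes the first term of Eq. (13).

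If the test fails, discard everything and run the basic protocol with budget $N-\tau$. This contributes the second term. □

The envelope will be built from the following functions, constructed in Appendix B.

**Lemma 3.** Let $\chi\in C_c^\infty(\mathbb R^p)$ satisfy $0\le\chi\le1$ and equal $1$ near $\Theta$. There is a constant $L$ such that, for every unit vector $\nu$ and all large $\kappa$, there exist functions $q_t(\theta)$, $t\ge0$, with the following properties.

1. They are Lipschitz in $t$ and vanish for $t\ge L\kappa$. The spectrum of $q_t$ lies in $\{\xi:|\xi|\le L\kappa,\ \xi\cdot\nu\le-t\}$.
2. $\|\hat q_0\|_1\le C\kappa$, and $\|\hat q_t\|_1\le\kappa^Ce^{\kappa/2}$ for all $t$.
3. Uniformly for $\theta\in\Theta$,
$$
\operatorname{Re}q_0=\kappa\ell_\chi(\theta,\nu)+o(\kappa),\qquad
\int_0^\infty|\partial_tq_t|^2dt\le\kappa\ell_\chi(\theta,\nu)+o(\kappa).
$$

### 4.3 The optimal protocol

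*Proof of the upper bound in Theorem 1.* Fix $\eta\in(0,1)$ and put $\kappa=(3-\eta)\log N$. Choose $\chi$ as in Lemma 3, supported in a copy of $\Theta$ dilated by $1+\eta$ about an interior point. Such a dilation divides $J$ by $1+\eta$. Comparing $\chi$ with the indicator of the dilated set in Eq. (8) gives

$$
\int_{\partial K}\ell_\chi(\theta,\nu)|\nabla\phi|^2dS\ge\frac{J}{\pi(1+\eta)}\qquad\text{for all }\theta\in\Theta. \tag{14}
$$

**Step 1: the envelope.** Fix $\sigma\in(0,1)$. Consider a regular boundary point with normal $\nu_j$. For every sufficiently small ball $B_j$ centred there, $K$ is described inside the doubled ball by

$$
t_j(y):=y\cdot\nu_j-\gamma_j(y_\perp)\le0,
$$

where $y_\perp$ is the component orthogonal to $\nu_j$ and $\gamma_j$ is $\sigma$-Lipschitz. In particular, $|\nu(y)-\nu_j|\le\sigma$ at the regular points in $B_j$.

By Vitali's covering theorem, finitely many disjoint balls of this kind cover $\partial K$ up to arbitrarily small area. We can therefore choose nonnegative $b_j\in C_c^\infty(B_j)$ such that $b=\sum_jb_j$ satisfies

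$$
\big\|\,b-|\nabla\phi|\,\big\|_{L^2(\partial K)}\le\sigma.
$$

Let $q^{(j)}$ be the functions of Lemma 3 for the direction $\nu_j$, and put $s=\sigma L\kappa$. For $k\in NB_j$, write $t=Nt_j(k/N)$ for the height of $k$ above the boundary of $NK$. Define

$$
f_\theta=\Phi+u_\theta,\qquad
u_\theta(k)=N^{-1-p/2}\sum_jb_j(k/N)\,q^{(j)}_{(t+s)_+}(\theta). \tag{15}
$$

This has the form required in Lemma 2, with $\Phi(k)$ supplying the atom.

**Step 2: the first round is short.** Where only the atom is present, Eq. (12) holds with $y_k=(1-\tau/N)k$.

Otherwise $k\in NB_j$ and $t+s\le L\kappa$. Put $t'=\max(t,-s)$ and $k^\circ=k-t'\nu_j$, so that $k^\circ\in NK$. For $\xi$ in the spectrum of $q^{(j)}_{t'+s}$, the vector $z=k+\xi-k^\circ$ obeys

$$
z\cdot\nu_j\le-s\le-\sigma|z_\perp|,\qquad |z|\le2L\kappa.
$$

If the atom is present, it gives $z=t'\nu_j$ with $t'\le0$, which also obeys $z\cdot\nu_j\le-\sigma|z_\perp|$ and $|z|\le2L\kappa$.

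Take $\tau=C\kappa$ with $C$ large. The point $k^\circ/N+z/\tau$ then stays in the doubled ball, and the Lipschitz bound puts it in $K$. Thus Eq. (12) holds with $y_k=(1-\tau/N)k^\circ$.

**Step 3: failure is unlikely.** The part of the support of $u_\theta$ with $t\le-s$ has volume $O(N^p)$ and involves only $q_0$. The remaining layer has volume $O(\kappa N^{p-1})$. By property 2, the squared total variation of the density part of $\mu_k$ has integral at most

$$
C\kappa^2N^{-2}+\kappa^Ce^\kappa N^{-3}\longrightarrow0. \tag{16}
$$

Hence $Z\to1$, and $\|f_\theta\|\to1$ uniformly in $\theta$. Let $\mathcal Q(f)=\|\nabla f\|^2-EN^{-2}\|f\|^2$. Since $\tau=O(\kappa)$, the bracket in Eq. (13) equals

$$
\frac E{N^2}+\frac{\mathcal Q(f_\theta)}Z+o\Big(\frac\kappa{N^3}\Big). \tag{17}
$$

**Step 4: the cost.** We have $\mathcal Q(\Phi)=0$ and $\mathcal Q(u_\theta)\le\|\nabla u_\theta\|^2$. Evaluating the cross term with Eq. (3) gives

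$$
\mathcal Q(f_\theta)\le-\frac2{N^3}\sum_j\operatorname{Re}q^{(j)}_s(\theta)\int_{\partial K}b_j|\nabla\phi|\,dS+\|\nabla u_\theta\|^2.
$$

Write $\ell_j=\ell_\chi(\theta,\nu_j)$. For $\theta\in\Theta$, properties 1 and 3 and the Cauchy–Schwarz inequality give

$$
|q^{(j)}_s-q^{(j)}_0|\le C\sqrt\sigma\,\kappa,\qquad \sup_t|q^{(j)}_t|\le C\kappa,
$$

with $C$ independent of $\sigma$.

The part of $\nabla u_\theta$ containing $\nabla b_j$ has norm $O(\kappa N^{-2})$, which is negligible. For the other part, use the coordinates $(k_\perp,t)$. Their Jacobian is $1$, while $|\nabla t|^2\le1+\sigma^2$ and $dy_\perp\le dS$. On the layer, $b_j(k/N)$ differs from its boundary value by $O(\kappa/N)$. Therefore

$$
\|\nabla u_\theta\|^2\le\frac\kappa{N^3}\Big[(1+\sigma^2)\sum_j\ell_j\int_{\partial K}b_j^2\,dS+o(1)\Big].
$$

By Eq. (8), $\ell_\chi$ is Lipschitz in $\nu$, so $\ell_j=\ell_\chi(\theta,\nu(y))+O(\sigma)$ on $B_j\cap\partial K$. Also,

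$$
2b|\nabla\phi|-b^2=|\nabla\phi|^2-(b-|\nabla\phi|)^2.
$$

Combining these estimates, we obtain, uniformly on $\Theta$,

$$
\frac{N^3}\kappa\,\mathcal Q(f_\theta)\le-\int_{\partial K}\ell_\chi(\theta,\nu)|\nabla\phi|^2dS+C\sqrt\sigma+o(1),
$$

where $C$ does not depend on $\sigma$. Insert this and Eq. (14) into Eq. (17). Letting $N\to\infty$, then $\sigma\to0$, and then $\eta\to0$ completes the proof. □

### 4.4 Intuitive interpretation

On $\Theta$, the first round imitates values of the generators that lie beyond $NK$. It thereby moves each wall of the well outwards by about $\kappa F(\theta,\nu)/\pi$. The price of this superoscillation is a factor $e^\kappa$ in the initial weight of the boundary layer.

A layer of unit thickness at the wall carries probability of order $N^{-3}$, so $e^\kappa$ can be nearly $N^3$. This is the origin of the factor $3\log N$. Postselection is almost free, because a failure is detected after only $O(\log N)$ resources have been spent.

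## 5. Parallel schemes

*Proof of the lower bound in Theorem 2.* I first bound the cost by a kinetic energy, and then show that the corresponding wave function hardly leaves the well.

**Step 1: kinetic energy.** The purified output is $e^{i\theta\cdot H}|\psi\rangle$, where the $H_i$ commute. Their joint spectral distribution $\mu$ in $|\psi\rangle$ is supported in $NK$. By Naimark's theorem, the estimates are outcomes of commuting bounded observables $X_i$.

Fix $w\in C_c^\infty(\operatorname{int}\Theta)$ with $\|w\|=1$, and put

$$
\Psi(k)=(2\pi)^{-p/2}\int w(\theta)e^{i\theta\cdot(H-k)}|\psi\rangle\,d\theta.
$$

Then $\varrho(k):=\|\Psi(k)\|^2$ is the convolution of $\mu$ with the fixed, rapidly decreasing probability density $(2\pi)^p|\hat w|^2$.

The worst-case cost $R$ is at least the Bayesian cost for the prior $|w|^2$. Since $\operatorname{Re}\langle\Psi,iX_i\Psi\rangle=0$, we get

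$$
R\ge\sum_i\int\|(\partial_i+iX_i)\Psi\|^2dk\ge\|\nabla\sqrt\varrho\|^2. \tag{18}
$$

**Step 2: the tail.** Let $d\ge1$ be a constant, chosen later. Take $m$ proportional to $d$ such that, for $\Omega=(N+m)K$, the function $D(k)=\operatorname{dist}(k,\mathbb R^p\setminus\Omega)$ is at least $2d$ on $NK$. The constants below are independent of $d$, provided $N\ge m$.

Let $M=\int_{D<d}\varrho$. Then

$$
M\le C\int D^{-6}d\mu\le C\int_{D\ge d}D^{-6}\varrho. \tag{19}
$$

The first inequality holds because reaching $\{D<d\}$ from $k\in NK$ requires a displacement of at least $D(k)/2$. The second holds because $|\hat w|^2$ has positive mass in the unit ball.

Put $v=\sqrt\varrho\,\sin\big(\frac\pi2\min(D/d,1)\big)\in H_0^1(\Omega)$. Adding the gradient energy of the complementary cosine cutoff shows that

$$
\|\nabla\sqrt\varrho\|^2\ge\|\nabla v\|^2-CM,\qquad \|v\|^2\ge1-M.
$$

Write $v=\alpha\Phi_\Omega+r$, where $\Phi_\Omega$ is the ground state of $\Omega$, $r\perp\Phi_\Omega$ and $|\alpha|\le1$. The ratio of the first two Dirichlet eigenvalues is scale invariant and smaller than $1$. Hence

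$$
R\ge\frac E{(N+m)^2}+c\|\nabla r\|^2-CM. \tag{20}
$$

Hardy's inequality for convex domains states that $\int r^2/D^2\le4\|\nabla r\|^2$ [Marcus et al. 1998]. Moreover, $\Phi_\Omega^2\le CD^2N^{-2-p}$, and the level sets of $D$ in $\Omega$ have area $O(N^{p-1})$. Since $v^2=\varrho$ on $\{D\ge d\}$, Eq. (19) yields

$$
M\le Cd^{-4}\|\nabla r\|^2+CN^{-3}.
$$

For a sufficiently large fixed $d$, the first term is absorbed by $c\|\nabla r\|^2$ in Eq. (20). This proves Eq. (6). □

## 6. Examples

Suppose that $\Theta$ is centrally symmetric. The distances $r_\pm$ are concave in $\theta$, so $F(\cdot,\nu)$ is convex and symmetric. The infimum in Eq. (4) is then attained at the centre. There, $F$ is the support function of the polar body $\Theta^\circ$, taken about that centre.

For convex bodies $K$ and $S$, with $h_S$ the support function of $S$, the first variation formula [Jerison 1996; Colesanti 2005] reads

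$$
\frac d{dt}E(K+tS)\Big|_{t=0^+}=-\int_{\partial K}h_S(\nu)|\nabla\phi|^2dS.
$$

Theorem 1 thus takes the form

$$
R_N=E\Big(NK+\frac{3\log N}\pi\,\Theta^\circ\Big)+o\Big(\frac{\log N}{N^3}\Big). \tag{21}
$$

The case $S=K-y_0$ gives Rellich's identity $\int_{\partial K}(y-y_0)\cdot\nu\,|\nabla\phi|^2dS=2E$. Consequently, if at the centre $F=\beta\,(y-y_0)\cdot\nu$ on $\partial K$, then $J=2\beta E$.

### 6.1 Single parameter

Here $K$ is an interval of length $\lambda$ and $F=2/\delta$, so $\beta=4/(\lambda\delta)$. After rescaling $K$ and $\Theta$ to unit length, the budget becomes $x=N\lambda\delta$. Therefore, as $x\to\infty$,

$$
R_N=\frac{\pi^2}{N^2\lambda^2}\left(1-\Big(\frac{24}\pi+o(1)\Big)\frac{\log x}x\right). \tag{22}
$$

This improves the constant $8$ in Eq. (1) to $24/\pi\approx7.64$. No bound that depends only on $N\lambda$ and $\delta$ can have a smaller constant, because the protocol of Section 4 is a limit of schemes with many weak gates of equal strength. For parallel schemes, the relative correction is only $O(1/x)$.

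### 6.2 Multiple-phase interferometer

Take $p$ sensing arms and one reference arm, with each phase in an interval of length $\delta$. Then $K$ is the simplex $\{y_i\ge0,\ \sum_iy_i\le1\}$, up to translation, and $F=(2/\delta)\max_i|\nu_i|$. With $y_0$ the centroid, $\beta=2(p+1)/\delta$. Hence

$$
R_N=\frac{E(K)}{N^2}\left(1-\Big(\frac{12(p+1)}{\pi\delta}+o(1)\Big)\frac{\log N}N\right). \tag{23}
$$

The relative correction is explicit for every $p$, although no closed formula for $E(K)$ is needed. Each arm, including the reference, is worth $6\log N/(\pi\delta)$ additional units of budget. By Theorem 2, no parallel scheme obtains this gain.

### 6.3 Magnetic field with unknown direction

For a spin $\frac12$ with $\Lambda=(\sigma_x,\sigma_y,\sigma_z)/2$, the body $K$ is a ball of radius $\frac12$, and $E=4\pi^2$. If $\Theta$ is a ball of diameter $\delta$, then $\beta=4/\delta$ and

$$
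R_N=\frac{4\pi^2}{N^2}\left(1-\Big(\frac{24}{\pi\delta}+o(1)\Big)\frac{\log N}N\right). \tag{24}
$$

The first term is the known covariant value [Chiribella et al. 2004].

## 7. Conclusion and outlook

For noiseless Hamiltonian estimation on a convex region, I have found the exact first correction to the Heisenberg limit. The generators determine a potential well, and the region widens it by an amount set by its Hilbert metric. For commuting generators, this logarithmic gain is unavailable to parallel schemes, while one early binary measurement suffices to obtain all of it.

Two limitations remain. First, the result is asymptotic, and I have not given an explicit rate for the $o(1)$ in Eq. (5). Second, saturability uses freely divisible evolution time. For indivisible gates of a fixed strength, the lower bounds remain valid, but the optimal coefficient may depend on further details of the spectrum.

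## Appendix A. Proof of Lemma 1

It suffices to prove the claim along a further subsequence of any given subsequence. We may assume $\|\nabla f\|^2\le E$, since otherwise there is nothing to prove.

**Compactness.** Condition 1 gives $\|V_\nu f-f\|=o(\epsilon)$. By condition 2 and Rellich's compactness theorem, a subsequence converges in $L^2$ and weakly in $H^1$ to a normalized element of $H_0^1(K)$. Its energy is at most $E$, so it equals $\phi$ up to a phase. The energies then converge, and the convergence is strong in $H^1$.

**Gluing the directions.** Fix $\sigma>0$. Choose finitely many nonnegative $\eta_j\in C_c^\infty$, with supports of diameter at most $\sigma$, such that $\sum_j\eta_j\le1$ everywhere and $\sum_j\eta_j=1$ near $K$. Let $\nu_j$ be an outer normal at a boundary point nearest to $\operatorname{supp}\eta_j$. Write $U_j,V_j$ for the corresponding multipliers, and define

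$$
G=\sum_j\eta_jV_jf\in C_c^\infty.
$$

For large $N$, we have $\sum_j\eta_j=1$ near the support of every $V_jf$. Therefore $\|G-f\|=o(\epsilon)$ and

$$
\nabla G=\sum_j\eta_jV_j\nabla f+\sum_j(\nabla\eta_j)(V_j-V_1)f.
$$

The last sum has norm $o(\epsilon)$. Convexity of the squared modulus gives

$$
\|\nabla G\|^2\le\sum_j\langle\nabla f,U_j^*\eta_jU_j\nabla f\rangle+o(\epsilon).
$$

In the variable $\vartheta$, the kernel of $\epsilon^{-1}(U_j^*\eta_jU_j-\eta_j)$ has modulus

$$
C\epsilon^{-1}|U_j(\vartheta)-U_j(\vartheta')|\,|\check\eta_j(\vartheta-\vartheta')|.
$$

This tends to zero pointwise. It is dominated by the integrable convolution kernel $C|\vartheta-\vartheta'||\check\eta_j(\vartheta-\vartheta')|$. Because $\nabla f$ converges in $L^2$, dominated convergence shows that the corresponding quadratic form tends to zero. Thus

$$
\|G\|=1+o(\epsilon),\qquad \|\nabla G\|^2\le\|\nabla f\|^2+o(\epsilon). \tag{25}
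$$

**Outside $K$.** For regular $y\in\partial K$, put

$$
T(y)=\max\{\ell(\nu_j)+L|\nu(y)-\nu_j|:\ \operatorname{dist}(y,\operatorname{supp}\eta_j)\le\sigma\}.
$$

For large $N$, condition 2 implies $G(y+s\nu(y))=0$ whenever $s>\epsilon T(y)$.

The nearest-point projection onto $K$ does not increase area. The coarea formula and the Cauchy–Schwarz inequality along the normals therefore give

$$
\int_{K^c}|\nabla G|^2\ge\int_{\partial K}\int_0^\infty|\partial_sG(y+s\nu)|^2ds\,dS\ge\int_{\partial K}\frac{|G|^2}{\epsilon T}\,dS. \tag{26}
$$

Also, $G$ vanishes outside $(1+C\epsilon)K$. Integrating along rays from the origin gives $\int_{K^c}|G|^2=O(\epsilon^2)$.

**Inside $K$.** Write $G=\alpha\phi+r$ on $K$, with $r\perp\phi$ and $|\alpha|\le1+o(1)$. For all $r\in H^1(K)$ orthogonal to $\phi$,

$$
\int_K(|\nabla r|^2-E|r|^2)\ge-C\int_{\partial K}|r|^2dS.
$$

Otherwise there would be normalized $r_n\perp\phi$ with $\int_K|\nabla r_n|^2+n\int_{\partial K}|r_n|^2<E$. A subsequence would converge to a Dirichlet ground state orthogonal to $\phi$, which is impossible.

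Since $r=G$ on $\partial K$, Eqs. (3) and (26) now give

$$
\begin{aligned}
\|\nabla G\|^2-E\|G\|^2
&\ge\int_{\partial K}\Big[\Big(\frac1{\epsilon T}-C\Big)|G|^2-2|\alpha||\nabla\phi||G|\Big]dS-O(\epsilon^2)\\
&\ge-\epsilon\int_{\partial K}T|\nabla\phi|^2dS-o(\epsilon).
\end{aligned}
$$

The last step completes the square.

Every $\nu_j$ in the definition of $T(y)$ is a normal at a point within distance $3\sigma$ of $y$. As $\sigma\to0$, the function $T$ therefore stays bounded and converges to $\ell(\nu(y))$ at each regular point. Dominated convergence and Eq. (25) finish the proof. □

## Appendix B. Proof of Lemma 3

The construction adapts the linear predictor of [Wiener 1949]. Let $Y=Y_\nu$ be given by Eq. (7), and put $h=e^{\kappa Y}$. Then $1\le|h|\le e^{\kappa/2}$. Expanding the exponential shows that

$$
h^{\pm1}=1+\int c_\pm(\xi)e^{i\xi\cdot\theta}d\xi,
$$

with $c_\pm\in L^1$ supported in $\{\xi\cdot\nu\le0\}$.

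The function $Y$ and all its derivatives belong to $L^2\cap L^\infty$. Estimating $h^{\pm1}-1$ in the Sobolev space $H^{p+2}$ and applying the Cauchy–Schwarz inequality gives

$$
\int(1+|\xi|)|c_+|\le\kappa^Ce^{\kappa/2},\qquad \int|c_-|\le\kappa^C. \tag{27}
$$

Define

$$
Q_t(\theta)=\frac1{h(\theta)}\int(-\xi\cdot\nu-t)_+\,c_+(\xi)e^{i\xi\cdot\theta}d\xi.
$$

Its spectrum lies in $\{\xi\cdot\nu\le-t\}$. By Eq. (27), both $\|\hat Q_t\|_1$ and $\sup|\partial_tQ_t|$ are at most $\kappa^Ce^{\kappa/2}$. Moreover, $Q_0=i\kappa\,\nu\cdot\nabla Y$. Hence $\|\hat Q_0\|_1\le C\kappa$ and $\operatorname{Re}Q_0=\kappa\ell_\chi$.

Direct integration gives

$$
\int_0^\infty e^{-ist}\partial_tQ_t\,dt=\frac{h(\theta+s\nu)/h(\theta)-1}{is}.
$$

By Plancherel's theorem and the substitution $s=u/\kappa$,

$$
\int_0^\infty|\partial_tQ_t|^2dt=\frac\kappa{2\pi}\int_{\mathbb R}\frac{\big|e^{\kappa[Y(\theta+u\nu/\kappa)-Y(\theta)]}-1\big|^2}{u^2}\,du. \tag{28}
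$$

Let $\Theta_1$ be a compact neighbourhood of $\Theta$ on which $\chi=1$. For $\theta\in\Theta_1$, the exponent has nonpositive real part and equals $-iu\ell_\chi+O(u^2/\kappa)$, with $\ell_\chi\ge0$. The integrand is bounded by $\min(C,4/u^2)$. Therefore Eq. (28) equals $\kappa\ell_\chi+o(\kappa)$, uniformly on $\Theta_1$.

It remains to make the spectrum bounded. Let $\rho\propto|g|^{2n}$ be a probability density, with $n=\lceil C\kappa\rceil$. Its spectrum lies in a ball of radius $2n\le L\kappa$, and it concentrates at the origin. For $C$ large, its mass outside the ball of radius $\operatorname{dist}(\Theta,\Theta_1^c)$ is at most $e^{-2\kappa}$.

Set $q_t=\rho*Q_t$. Convolution with $\rho$ cannot enlarge the spectrum or increase the $L^1$ norm of the Fourier transform, so properties 1 and 2 hold. Jensen's inequality gives

$$
\int_0^{L\kappa}|\partial_tq_t|^2dt\le\rho*\int_0^{L\kappa}|\partial_tQ_t|^2dt.
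$$

For $\theta\in\Theta$, points outside $\Theta_1$ contribute at most $\kappa^Ce^{-\kappa}$ to the right-hand side. The concentration of $\rho$ and the uniform continuity of $\ell_\chi$ then give both statements in property 3. □
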